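\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage{hyperref}

\counterwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newenvironment{axioms}
  {\begin{enumerate}[labelindent=3em, leftmargin=*, itemsep=0.6em, topsep=0.8em]}
  {\end{enumerate}}

\newcommand\df[1]{\emph{#1}}
\newcommand\up{\mathord{\uparrow}}
\newcommand\dn{\mathord{\downarrow}}
\newcommand\GC{\mathcal G}
\newcommand\F{\mathcal F}
\newcommand\I{\mathcal I}
\newcommand\Var{\mathsf V}
\newcommand\V{\mathbf V}
\newcommand\inte{\mathsf{int}}
\newcommand\cl{\mathsf{cl}}
\newcommand\two{\mathbf 2}
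\newcommand\three{\mathbf 3}

\begin{document}

\title{Locally finite uniquely complemented lattices via polarities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\emph{Abstract.}
Dilworth proved that every lattice embeds into a uniquely complemented lattice, and Adams and Sichler proved that this can be done inside proper varieties. We show that a non-distributive uniquely complemented lattice can generate a locally finite variety. In our example every interval avoiding $0$ and $1$ is distributive, and no $n$-generated sublattice is larger than the free distributive lattice on $n$ generators. It is obtained from a distributive lattice by means of a polarity between suitable classes of filters and ideals. The same construction proves Dilworth's theorem within the class of locally finite lattices. In the other direction, we show that the varieties in which unique complementation forces distributivity are closed under finite joins, and that they include every variety generated by lattices of bounded length.
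\end{abstract}

\par\noindent\rule{\textwidth}{0.4pt}
\vspace{-2.3em}
\tableofcontents
\par\noindent\rule{\textwidth}{0.4pt}

\section{Introduction}

In \cite{JS25}, Jakl and Suarez explain several extensions of a frame by a single recipe. One picks a class of filters, forms the associated polarity, and reads off from the class which meets the extension preserves. Our construction can be described in similar terms, but has the opposite purpose. By discarding filters and ideals from the polarity of a distributive lattice, we send a prescribed set of meets to $0$ and a prescribed set of joins to $1$, and leave the rest of the lattice as it is. This is enough to make complements exist and be unique.

A bounded lattice is \df{uniquely complemented} if each of its elements has exactly one complement. After Huntington's work on axioms for Boolean algebras \cite{Hun04}, it was conjectured that such a lattice must be distributive. This is true for modular lattices, by a theorem of Birkhoff and von Neumann (see \cite{Bir48}), and for atomic lattices \cite{OS49,McL56}. Dilworth \cite{Dil45} refuted the conjecture by embedding every lattice into a uniquely complemented one, and Chen and Gr\"atzer \cite{CG69} later simplified his proof. Accounts of the subject can be found in \cite{Sal88,Gra07,Par23}.

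Much of the later work asks how close to distributive a counterexample can be. Following \cite{PMV07}, we call a variety of lattices \df{Huntington} if its uniquely complemented members are distributive. Adams and Sichler \cite{AS81} showed that Dilworth's theorem holds in $2^{\aleph_0}$ varieties, so that a proper variety need not be Huntington. On the other hand, Padmanabhan, McCune and Veroff \cite{PMV07} found several non-modular Huntington varieties, among them the join $\mathbf M\vee\Var(N_5)$ of the modular variety with the variety of the pentagon. These results leave the following problem.

\begin{quote}
\emph{Is every locally finite uniquely complemented lattice distributive? If not, is at least every locally finite variety Huntington?}
\end{quote}

Finite uniquely complemented lattices are distributive. The earlier counterexamples that we know of come from free lattices or from iterated reduced free products, which give no bound on the size of finitely generated sublattices. To the best of our knowledge both parts of the problem were open.

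\medskip

We answer both parts in the negative. Theorem~\ref{t:main} embeds any lattice $K$ with at least two elements into a non-modular uniquely complemented lattice $L$ such that
\begin{itemize}
\item every interval of $L$ avoiding $0$ and $1$ satisfies all identities of $K$;
\item if $K$ is locally finite, then so is $L$;
\item if $K$ generates a locally finite variety, then so does $L$.
\end{itemize}
Taking for $K$ the two-element chain gives the example announced in the abstract. We also prove that a variety generated by lattices of bounded length is Huntington (Theorem~\ref{t:length}). This locates the failure of the conjecture in the following diagram of implications between finiteness conditions on a lattice.
\begin{equation}
\begin{tikzcd}[row sep=1.6em, column sep=1.6em]
\text{finite} \rar & \text{in a finitely generated variety} \rar\dar & \text{in a variety of bounded length} \\
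& \text{in a locally finite variety} \rar & \text{locally finite}
\end{tikzcd}
\label{eq:conditions}
\end{equation}
The conditions in the top row force a uniquely complemented lattice to be distributive, and those in the bottom row do not.

Lastly, we show that the join of two Huntington varieties is Huntington (Theorem~\ref{t:join}). The result of \cite{PMV07} on $\mathbf M\vee\Var(N_5)$ then holds with $N_5$ replaced by an arbitrary finite lattice.

The idea of adjoining generic complements in stages, and of controlling complementary pairs through lower and upper covers, is that of \cite{Dil45,CG69}. Adams and Sichler adapted it to proper varieties by means of their cover set lattices \cite{AS80,AS81}, which are the closest precedent for our construction. The new step is to carry out all stages inside one lattice of the variety generated by $K$, and to impose the relations $a\vee a'=1$ and $a\wedge a'=0$ only once, at the end.

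\section{Lattice theory preliminaries}

For general background we refer to \cite{Gra11}. Lattices, filters and ideals are non-empty. Varieties are taken in the signature $\{\vee,\wedge\}$, so sublattices need not contain the bounds. We write $\two$ and $\three$ for the chains with two and three elements.

\subsection{Complements}

In a uniquely complemented lattice, $x'$ denotes the complement of $x$. The next observation is classical.

\begin{lemma}\label{l:subfit}
Let $s<t$ in a uniquely complemented lattice. Then $t\wedge s'\neq 0$ and $s\vee t'\neq 1$. A congruence which identifies $s$ with $t$ also identifies $t\wedge s'$ with $0$ and $s\vee t'$ with $1$.
\end{lemma}
\begin{proof}
We have $t\vee s'=1$. If $t\wedge s'=0$, then $s$ and $t$ are two complements of $s'$. If $s\equiv t$, then $t\wedge s'\equiv s\wedge s'=0$. The remaining claims are dual.
\end{proof}

In the terminology of frame theory, the lemma shows that a uniquely complemented lattice and its dual are both subfit.

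\subsection{Varieties}
\label{s:varieties}

We write $\Var(K)$ for the variety generated by a lattice $K$, and $F_K(n)$ for the free lattice on $n$ generators in $\Var(K)$. Every non-trivial variety contains all distributive lattices. A lattice is \df{locally finite} if its finitely generated sublattices are finite, and a variety is locally finite if all its members are. We use the following standard criterion.

\begin{lemma}\label{l:uniform}
Suppose that, for every $n$, there is a finite bound on the size of the $n$-generated sublattices of $L$. Then $\Var(L)$ is locally finite.
\end{lemma}
\begin{proof}
The homomorphisms $F_L(n)\to L$ separate points, and their images have bounded size. A finitely generated lattice has only finitely many congruences whose quotient has at most a given finite size. Hence $F_L(n)$ embeds into a finite product of finite lattices.
\end{proof}

A lattice has \df{length} at most $\ell$ if its chains have at most $\ell+1$ elements. A variety has \df{bounded length} if it is generated by lattices of length at most $\ell$, for a fixed finite $\ell$. We need two consequences of J\'onsson's lemma \cite{Jon67}.
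\begin{axioms}
\item[(J1)] Every subdirectly irreducible member of $\V_1\vee\V_2$ lies in $\V_1$ or in $\V_2$.
\item[(J2)] In a variety generated by lattices of length at most $\ell$, every subdirectly irreducible member has length at most $\ell$.
\end{axioms}

\subsection{Congruences}
\label{s:congruences}

We write $\Delta$ for the equality relation, $\Theta(x,y)$ for the least congruence identifying $x$ with $y$, and $\delta$ for the least congruence whose quotient is distributive. The congruences of a lattice form a distributive lattice. Therefore, if the kernel of a surjection onto a subdirectly irreducible lattice contains a finite intersection of congruences, it contains one of them.

A \df{translation} is a composite of maps of the form $x\mapsto x\vee z$ and $x\mapsto x\wedge z$. By the usual description of principal congruences \cite[Chapter III]{Gra11}, if $x\leq y$, $s<t$ and $(s,t)\in\Theta(x,y)$, then
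\begin{equation}
s\leq p(x)<p(y)\leq t\quad\text{for some translation } p.
\label{eq:translation}
\end{equation}

\section{Polarities and truncations}

\subsection{Polarities}

A \df{polarity} $P=(X,Y,Z)$ consists of two sets and a relation $Z\subseteq X\times Y$. Its Galois closed sets form a complete lattice $\GC(P)$. All we need to know about it is the following; see \cite{Geh06} or \cite[Section 3]{JS25}.

\begin{theorem}\label{t:polarity}
There are maps $\kappa\colon X\to\GC(P)$ and $\iota\colon Y\to\GC(P)$ with these properties.
\begin{axioms}
\item[\textup{(D)}] Each element of $\GC(P)$ is the join of the elements $\kappa(x)$ below it, and the meet of the elements $\iota(y)$ above it.
\item[\textup{(C)}] We have $\kappa(x)\leq\iota(y)$ if and only if $xZy$.
\end{axioms}
\end{theorem}

The canonical extension of a bounded lattice arises when $X$ and $Y$ consist of all its filters and all its ideals, and $Z$ is the relation of having non-empty intersection \cite{GH01}. In \cite{JS25} the class of filters is made smaller. We now make both classes smaller.

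\subsection{Truncations}

Let $B$ be a lattice with bounds $\bot$ and $\top$. Fix an upset $U\ni\top$ and a downset $D\ni\bot$ with $U\cap D=\emptyset$, and put
\[
C=B\setminus(U\cup D).
\]
We do not assume that $U$ is a filter or that $D$ is an ideal. Consider
\begin{itemize}
\item the class $\F$ of filters of $B$ disjoint from $D$, and
\item the class $\I$ of ideals of $B$ disjoint from $U$.
\end{itemize}
Let $P$ be the polarity $(\F,\I,Z)$, where $FZI$ means $F\cap I\neq\emptyset$. Note that $\up x\in\F$ for $x\notin D$, and $\dn x\in\I$ for $x\notin U$.

\begin{lemma}
For $x\in C$ we have $\kappa(\up x)=\iota(\dn x)$.
\end{lemma}
\begin{proof}
The inequality $\leq$ holds by (C). Suppose that $\kappa(F)\leq\iota(\dn x)$ and $\kappa(\up x)\leq\iota(I)$. Then $x\in F\cap I$, and so $\kappa(F)\leq\iota(I)$. The other inequality now follows from (D).
\end{proof}

Thus there is a well-defined map $e\colon B\to\GC(P)$ with $e(x)=\kappa(\up x)$ for $x\notin D$ and $e(x)=\iota(\dn x)$ for $x\notin U$. By (C), for $I\in\I$ and $F\in\F$,
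\begin{equation}
\begin{aligned}
e(x)\leq\iota(I)&\iff x\in I &&\quad\text{if } x\notin D,\\
\kappa(F)\leq e(x)&\iff x\in F &&\quad\text{if } x\notin U.
\end{aligned}
\label{eq:compact}
\end{equation}

\begin{proposition}\label{p:trunc}
The map $e$ has the following properties.
\begin{enumerate}
\item $e(x)=1$ iff $x\in U$, and $e(x)=0$ iff $x\in D$.
\item For $x,y\in C$, we have $e(x)\leq e(y)$ iff $x\leq y$.
\item For $x,y\in C$, we have $e(x\vee y)=e(x)\vee e(y)$ and $e(x\wedge y)=e(x)\wedge e(y)$.
\end{enumerate}
In particular, $e$ is monotone.
\end{proposition}
\begin{proof}
(1) If $x\in U$, then no member of $\I$ contains $x$. By \eqref{eq:compact} and (D), $e(x)$ is the empty meet. If $x\notin U$, then the filter $\{\top\}\in\F$ omits $x$, so $\kappa(\{\top\})\nleq e(x)$. The second claim is dual.

(2) By (C), $\kappa(\up x)\leq\iota(\dn y)$ iff $x\leq y$.

(3) None of $x$, $y$ and $x\vee y$ lies in $D$, and an ideal contains $x\vee y$ iff it contains $x$ and $y$. By \eqref{eq:compact}, the elements $e(x\vee y)$ and $e(x)\vee e(y)$ are below the same elements $\iota(I)$. They are equal by (D). Meets are dual.

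Finally, if $x\leq y$, then $x\in D$, or $y\in U$, or both elements lie in $C$.
\end{proof}

\begin{corollary}\label{c:trunc}
\hfill
\begin{enumerate}
\item For every sublattice $S$ of $B$, the image $e[S]$ is a sublattice of $\GC(P)$.
\item For $s\leq t$ in $C$, the interval $[s,t]$ of $B$ is isomorphic to the interval $[e(s),e(t)]$ of $e[B]$.
\item For $x,y\in C$, the elements $e(x)$ and $e(y)$ are complementary iff $x\vee y\in U$ and $x\wedge y\in D$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1), take $x,y\in S$. If both lie in $C$, apply Proposition~\ref{p:trunc}.3. Otherwise one of $e(x)$, $e(y)$ is $0$ or $1$, so the two are comparable. Item (2) follows from Proposition~\ref{p:trunc}.1--2, as $[s,t]\subseteq C$. Item (3) follows from Proposition~\ref{p:trunc}.1 and \ref{p:trunc}.3.
\end{proof}

We call the bounded lattice $e[B]$ the \df{truncation} of $B$ at $(U,D)$, borrowing the word from matroid theory. As a poset, it is $C$ with a new top and a new bottom. Although $e$ is in general not a homomorphism, truncating does not enlarge finitely generated sublattices.

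\begin{corollary}\label{c:size}
For $x_1,\dots,x_n\in B$, the sublattice of $e[B]$ generated by $e(x_1),\dots,e(x_n)$ has at most as many elements as the sublattice $S$ of $B$ generated by $x_1,\dots,x_n$.
\end{corollary}
\begin{proof}
By Corollary~\ref{c:trunc}.1, it is contained in $e[S]$.
\end{proof}

\begin{example}
Let $D=\{\bot\}$. Truncating $\two^3$ at the upset of its coatoms gives $M_3$. Truncating $\three\times\two$ at $\up(1,1)$ gives $N_5$.
\end{example}

\section{Generic complements}

In this section we fix a lattice $K$ with at least two elements. We build a lattice $B\in\Var(K)$ and choose $U$ and $D$ so that the truncation is uniquely complemented.

\subsection{A lattice of monotone maps}

Let $M$ be $K$ with a new bottom $\bot$ and a new top $\top$. Put $\lambda=|K|+\aleph_0$, and take pairwise disjoint s$G_0,G_1,\dots$ of cardinality $\lambda$. Write $G$ for their union and $G_{<n}$ for $G_0\cup\dots\cup G_{n-1}$.

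Let $B$ be the lattice, under the pointwise order, of those monotone maps $f$ from the powerset of $G$ to $M$ which have a finite \df{support}. By this we mean a finite $H\subseteq G$ such that $f(S)=f(S\cap H)$ for all $S\subseteq G$. Then $|B|=\lambda$. Let $B_n$ be the sublattice of maps with a finite support inside $G_{<n}$. Identifying $M$ with the constant maps, we have
\[
M=B_0\subseteq B_1\subseteq\dots\qquad\text{and}\qquad B=\textstyle\bigcup_n B_n.
\]

\begin{lemma}\label{l:variety}
Every finitely generated sublattice of $B$ embeds into a finite power of~$K$. Consequently $B\in\Var(K)$, and $B$ is locally finite whenever $K$ is.
\end{lemma}
\begin{proof}
The members of such a sublattice have a common finite support. They take values in $\{\bot\}\cup[s,t]\cup\{\top\}$ for some $s\leq t$ in $K$. This lattice embeds into $K\times\three$ by $\bot\mapsto(s,0)$, $k\mapsto(k,1)$ and $\top\mapsto(t,2)$. Finally, $\three$ embeds into $K^2$.
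\end{proof}

Each $\gamma\in G_n$ gives a \df{variable of level $n$}, namely the map sending $S$ to $\top$ if $\gamma\in S$, and to $\bot$ otherwise. We also define the lower and upper covers of $f\in B$ in $B_n$ by
\[
(\inte_n f)(S)=f(S\cap G_{<n})
\qquad\text{and}\qquad
(\cl_n f)(S)=f\bigl(S\cup(G\setminus G_{<n})\bigr).
\]
An element $p$ is \df{join-prime} if $p\leq f\vee g$ implies $p\leq f$ or $p\leq g$. \df{Meet-prime} elements are defined dually.

\begin{lemma}\label{l:generic}
The following hold in $B$.
\begin{axioms}
\item[\textup{(G1)}] The maps $\inte_n,\cl_n\colon B\to B_n$ are lattice homomorphisms which fix $B_n$, and $\inte_n f\leq f\leq\cl_n f$ for all $f$.
\item[\textup{(G2)}] A variable $u$ of level $m$ lies in $B_{m+1}$, and $\inte_n u=\bot$ and $\cl_n u=\top$ for all $n\leq m$. In particular, $u\notin B_m$.
\item[\textup{(G3)}] Variables are join-prime and meet-prime, $\top$ is join-prime, and $\bot$ is meet-prime. Distinct variables are incomparable.
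\end{axioms}
\end{lemma}
\begin{proof}
(G1) and (G2) are immediate from the definitions. Let $u$ be the variable given by $\gamma$. By monotonicity, $u\leq f$ iff $f(\{\gamma\})=\top$, and $\top\leq f$ iff $f(\emptyset)=\top$. Since $K$ is closed under binary joins, $\top$ is join-prime in $M$. Hence $u$ and $\top$ are join-prime in $B$. The claims on meets are dual. Every variable other than $u$ takes the value $\bot$ at $\{\gamma\}$, and so is not above $u$.
\end{proof}

Observe that the list (G1)--(G3) is self-dual.

\subsection{Matching the elements}

By recursion on $n$, we define sets $A_n\subseteq B_n$ and, for each $a\in A_n$, a variable $u_a$ of level $n$. Suppose that this has been done below $n$, and put $A_{<n}=A_0\cup\dots\cup A_{n-1}$. Let
\begin{itemize}
\item $U_n$ be the upset of $B$ generated by $\top$ and the joins $a\vee u_a$ for $a\in A_{<n}$,
\item $D_n$ be the downset of $B$ generated by $\bot$ and the meets $a\wedge u_a$ for $a\in A_{<n}$, and
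\item $A_n$ be the set of elements of $B_n\setminus(U_n\cup D_n)$ which belong to none of the pairs $\{a,u_a\}$ with $a\in A_{<n}$.
\end{itemize}
Since $|A_n|\leq\lambda$, we can choose distinct variables $u_a$ of level $n$ for the elements $a\in A_n$. Note that $A_0=K$.

Put $A=\bigcup_n A_n$, $U=\bigcup_n U_n$, $D=\bigcup_n D_n$ and $C=B\setminus(U\cup D)$. The sets $A_n$ are pairwise disjoint. By (G3), for $a,b\in A$,
\begin{equation}
u_a\leq u_b\quad\text{implies}\quad a=b.
\label{eq:distinct}
\end{equation}

\begin{lemma}\label{l:matching}
\hfill
\begin{enumerate}
\item For $a\in A$, the elements $a$ and $u_a$ are incomparable.
\item $U\cap D=\emptyset$.
\item $C$ contains $A$ and all variables.
\item The pairs $\{a,u_a\}$, for $a\in A$, form a partition of $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $a\in A_n$. If $a\leq u_a$, then $a=\inte_n a\leq\inte_n u_a=\bot$, which contradicts $a\notin D_n$. The other inequality is excluded dually.

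(2) We check that no generator of $U$ is below a generator of $D$. As variables differ from $\bot$ and $\top$, the only case to consider is $a\vee u_a\leq b\wedge u_b$. Then $a=b$ by \eqref{eq:distinct}, and so $a\leq u_a$, contrary to (1).

(3) Let $a\in A_n$ and suppose that $a\in U$. Since $a\notin U_n$, we have $a\geq u_b$ for some $b\in A_m$ with $m\geq n$. Then $a=\cl_n a\geq\cl_n u_b=\top$, which contradicts $a\notin U_n$. If a variable $u$ lies in $U$, then $u\geq b\vee u_b$ for some $b\in A$. Hence $u=u_b$ by (G3), and $b\leq u_b$, contrary to (1). Membership in $D$ is excluded dually.

(4) The pairs lie in $C$ by (3). An element of $C\cap B_n$ is in $A_n$ or in a pair formed before stage $n$, so the pairs cover $C$. An element $a\in A_n$ is in no earlier pair, by definition. The earlier pairs and $A_n$ lie in $B_n$, whereas the distinct variables $u_a$, for $a\in A_n$, lie outside $B_n$. Hence the pairs are disjoint.
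\end{proof}

The next proposition shows that the truncation creates no complementary pairs in $C$ other than the prescribed ones.

\begin{proposition}\label{p:unique}
Let $f,g\in C$ satisfy $f\vee g\in U$ and $f\wedge g\in D$. Then $\{f,g\}=\{a,u_a\}$ for some $a\in A$.
\end{proposition}
\begin{proof}
By (G3), $f\vee g\neq\top$ and $f\wedge g\neq\bot$. Hence there are $a\in A_n$ and $b\in A_m$ with
\[
a\vee u_a\leq f\vee g\qquad\text{and}\qquad f\wedge g\leq b\wedge u_b.
\]
By duality we may assume that $m\leq n$. Since $u_a$ is join-prime, we may also assume that $u_a\leq f$. Then $\cl_n f=\top$, and so
\begin{equation}
g\leq\cl_n g=\cl_n(f\wedge g)\leq\cl_n(b\wedge u_b).
\label{eq:key}
\end{equation}
If $m<n$, then $b\wedge u_b\in B_n$, and \eqref{eq:key} gives $g\leq b\wedge u_b$. This is impossible, since $g\notin D$. Therefore $m=n$, and \eqref{eq:key} reads $g\leq b$.

Since $u_b$ is meet-prime, either $f\leq u_b$ or $g\leq u_b$. The second alternative would again give $g\leq b\wedge u_b$. Thus $u_a\leq f\leq u_b$, and by \eqref{eq:distinct} we get $a=b$ and $f=u_a$. Now $\inte_n f=\bot$, and hence
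\[
a=\inte_n a\leq\inte_n(f\vee g)=\inte_n g\leq g\leq b=a.
\]
So $g=a$.
\end{proof}

\subsection{The embedding theorem}

\begin{theorem}\label{t:main}
Every lattice $K$ with at least two elements embeds into a uniquely complemented lattice $L$ with the following properties.
\begin{enumerate}
\item $L$ is not modular, and $|L|=|K|+\aleph_0$.
\item Every interval $[s,t]$ of $L$ with $0<s\leq t<1$ lies in $\Var(K)$.
\item If $K$ is locally finite, then so is $L$.
\item Every $n$-generated sublattice of $L$ has at most $|F_K(n)|$ elements. If $\Var(K)$ is locally finite, then so is $\Var(L)$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{l:matching}.2 we can form the truncation $L=e[B]$ of $B$ at $(U,D)$. As in any bounded lattice, $0$ and $1$ are each other's only complement. The other elements of $L$ correspond bijectively to the elements of $C$. By Corollary~\ref{c:trunc}.3 and Proposition~\ref{p:unique}, the complementary pairs among them are exactly the pairs $\{e(a),e(u_a)\}$ with $a\in A$. By Lemma~\ref{l:matching}.4, $L$ is uniquely complemented. Since $K=A_0\subseteq C$, Proposition~\ref{p:trunc} shows that $e$ restricts to a lattice embedding of $K$.

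(1) We have $|L|=\lambda$, because $C$ contains all variables. Take $a<b$ in $K$, and put $w=a\vee(b\wedge u_a)$. Then $w\in[a,b]\subseteq C$, and $w\neq b$ because $\inte_0 w=a$. Therefore
\[
e(a)\vee\bigl(e(b)\wedge e(u_a)\bigr)\leq e(w)<e(b)=e(b)\wedge\bigl(e(a)\vee e(u_a)\bigr),
\]
and the modular law fails.

(2) Combine Corollary~\ref{c:trunc}.2 with Lemma~\ref{l:variety}.

(3) and (4) follow from Corollary~\ref{c:size} and Lemma~\ref{l:variety}, together with Lemma~\ref{l:uniform} for the last claim.
\end{proof}

\subsection{The distributive case}

For $K=\two$ the lattice $B$ is distributive, and we obtain the answer to the problem from the Introduction.

\begin{corollary}\label{c:main}
There is a countable non-modular uniquely complemented lattice $L$ which generates a locally finite variety. All its intervals avoiding $0$ and $1$ are distributive, and no $n$-generated sublattice of $L$ is larger than the free distributive lattice on $n$ generators.
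\end{corollary}

For instance, three elements of $L$ generate at most $18$ elements. Moreover, an identity valid in all truncations of distributive lattices cannot force a uniquely complemented lattice to be distributive. Here is one in three variables.

\begin{example}
Put $t_0=x\wedge y$. Let $t_{n+1}$ be $x\wedge(z\vee t_n)$ for even $n$, and $x\wedge(y\vee t_n)$ for odd $n$. In any lattice this sequence increases, and it is constant from the first place where two consecutive terms agree. In the free lattice it increases strictly.

We claim that $t_3=t_4$ in every truncation of a distributive lattice $B$. If one of $x,y,z$ is a bound, the three elements generate a distributive sublattice, and $t_1=t_2$. Otherwise we identify them with elements of $C$. By induction, each $t_n$ is $0$ or the image under $e$ of one of
\[
x\wedge y,\qquad x\wedge z,\qquad x\wedge(y\vee z),\qquad x,
\]
computed in $B$. If the first two are comparable, the third equals one of them. So these five values cannot form a five-element chain, and the claim follows.
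\end{example}

\section{Huntington varieties}

We now turn to conditions that do force distributivity. Throughout this section $L$ is an arbitrary uniquely complemented lattice.

\subsection{Tight elements}

Call $v\in L$ \df{tight} if $z\wedge v=0$ implies $z\leq v'$. Huntington \cite{Hun04} showed that $L$ is Boolean when all elements are tight. We need a local form of this fact.

\begin{lemma}\label{l:tight}
\hfill
\begin{enumerate}
\item If $v$ is not tight, there is $d\neq 0$ with $d\wedge v=d\wedge v'=0$.
\item If $c\neq 0$ and every $v\leq c$ is tight, then $(0,c)\notin\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take $z$ with $z\wedge v=0$ and $z\wedge v'<z$. The element $d=z\wedge(z\wedge v')'$ is non-zero by Lemma~\ref{l:subfit}, and it meets both $v$ and $v'$ in $0$.

(2) Let $v\leq c$ and $x,y\in L$. Put $w=(v\wedge x)\vee(v\wedge y)$ and $p=v\wedge(x\vee y)\wedge w'$. Then $p\wedge x\leq w\wedge w'=0$, and likewise $p\wedge y=0$. Since $p$ is tight, $p\leq x\vee y\leq p'$, and so $p=0$. By Lemma~\ref{l:subfit}, $w=v\wedge(x\vee y)$. It follows that $[0,c]$ is distributive and that $x\mapsto c\wedge x$ is a homomorphism onto it. This homomorphism separates $0$ from $c$.
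\end{proof}

\begin{remark}
In Corollary~\ref{c:main} it is necessary to avoid both bounds. Suppose that $[0,t]$ is distributive for all $t<1$, and let $v$ and $d$ be as in Lemma~\ref{l:tight}.1. Put $t=v\vee d$. Then $t<1$, as $d\neq v'$. By Lemma~\ref{l:subfit}, $p=t\wedge v'$ is non-zero, whereas distributivity gives $p=(p\wedge v)\vee(p\wedge d)=0$. So all elements are tight, and $L$ is distributive. The same holds dually for the intervals $[s,1]$ with $s>0$.
\end{remark}

\subsection{Joins of varieties}

\begin{theorem}\label{t:join}
The join of two Huntington varieties is Huntington.
\end{theorem}
\begin{proof}
Let $\V_1$ and $\V_2$ be Huntington, and let $L\in\V_1\vee\V_2$. We may assume that both varieties are non-trivial. By (J1) and the subdirect representation of $L$, there are congruences $\theta_1,\theta_2$ with $\theta_1\cap\theta_2=\Delta$ and $L/\theta_i\in\V_i$. Write $\equiv$ for $\theta_1$, and put
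\[
L_1=\{x\in L\mid x\equiv 0\text{ or }x\equiv 1\}.
\]
This sublattice contains the bounds and is closed under complements, so it is uniquely complemented. It embeds into $\two\times L/\theta_2\in\V_2$. Hence $L_1$ is distributive.

We claim that every $v\equiv 0$ is tight in $L$. Otherwise take $d$ as in Lemma~\ref{l:tight}.1. Since $v'\equiv 1$, we have $d\equiv d\wedge v'=0$. Thus $d,v,v'\in L_1$, and $d=(d\wedge v)\vee(d\wedge v')=0$, a contradiction.

If $\theta_1\cap\delta\neq\Delta$, then Lemma~\ref{l:subfit} gives $c\neq 0$ with $(0,c)\in\theta_1\cap\delta$. Every $v\leq c$ is then tight, which contradicts Lemma~\ref{l:tight}.2. So $\theta_1\cap\delta=\Delta$, and $L$ embeds into $L/\theta_1\times L/\delta\in\V_1$. Since $\V_1$ is Huntington, $L$ is distributive.
\end{proof}

\subsection{Varieties of bounded length}

We need two more lemmas. The first is an argument of a kind familiar from Janowitz's work on section semicomplemented lattices \cite{Jan68}.

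\begin{lemma}\label{l:weak-mod}
Let $x<y$ in $L$, and let $\theta\neq\Delta$ be a congruence contained in $\Theta(x,y)$. Then $\theta$ identifies two distinct elements of $[x,y]$.
\end{lemma}
\begin{proof}
Call an interval \df{intact} if $\theta$ identifies no two distinct elements of it. We first show that if $[x,y]$ is any intact interval, then $[x\vee z,y\vee z]$ is intact too.

Suppose that $x\vee z\leq s<t\leq y\vee z$ and $s\equiv t$. By Lemma~\ref{l:subfit}, $w=s\vee t'$ satisfies $w\neq 1$ and $w\equiv 1$. Then $y\wedge w\in[x,y]$ and $y\wedge w\equiv y$, so $y\leq w$. As also $z\leq w$, we get $t\leq w$. Hence $w\geq t\vee t'=1$, a contradiction.

Dually, $[x\wedge z,y\wedge z]$ is intact. So if $[x,y]$ were intact, then $[p(x),p(y)]$ would be intact for every translation $p$. This contradicts \eqref{eq:translation}, applied to a pair $s<t$ in $\theta$.
\end{proof}

The second lemma carries out the classical argument for atomic lattices \cite{OS49,McL56} simultaneously in a family of quotients.

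\begin{lemma}\label{l:atom}
Let $\mathcal H$ be a family of surjective homomorphisms with domain $L$ which separates points. If $h(v)$ is zero or an atom for every $h\in\mathcal H$, then $v$ is tight.
\end{lemma}
\begin{proof}
Suppose not, and take $d$ as in Lemma~\ref{l:tight}.1. Put
\[
y=v'\vee d,\qquad p=y\wedge v,\qquad q=v\wedge p',\qquad r=v'\vee q.
\]
Since $p\leq v$, each $h\in\mathcal H$ falls under one of three cases.
\begin{enumerate}[label=(\alph*)]
\item $h(v)=0$. Then $h(v')=h(y)=h(r)=1$ and $h(d)=h(p)=h(q)=0$.
\item $h(p)=h(v)\neq 0$. Then $h(v'\vee p)=h(y)=1$, $h(q)=0$ and $h(r)=h(v')$.
\item $h(p)=0\neq h(v)$. Then $h(q)=h(v)$ and $h(r)=1$.
\end{enumerate}
Two elements of $L$ are complementary as soon as their images under all $h\in\mathcal H$ are.

First, $y$ and $v'\vee p$ are both complements of $q$. In cases (a) and (b) both are sent to $1$, and $q$ is sent to $0$. In case (c), $h(v'\vee p)=h(v')$ is a complement of $h(q)=h(v)$. So is $h(y)$, because $y\geq v'$ and $h(y\wedge v)=h(p)=0$. Therefore $y=v'\vee p$. In case (c) this gives $h(d)\leq h(y)=h(v')$, and so $h(d)=h(d\wedge v')=0$.

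Second, $d$ and $p$ are both complements of $r$. In cases (a) and (c) both are sent to $0$, and $r$ is sent to $1$. In case (b), $h(p)=h(v)$ is a complement of $h(r)=h(v')$. So is $h(d)$, because $d\wedge v'=0$ and $h(d\vee v')=h(y)=1$. Therefore $d=p\leq v$, and $d=d\wedge v=0$, a contradiction.
\end{proof}

\begin{theorem}\label{t:length}
Every variety of bounded length is Huntington.
\end{theorem}
\begin{proof}
Suppose that $L$ lies in such a variety and $\delta\neq\Delta$. Let $\mathcal H$ be the family of quotient maps of $L$ with subdirectly irreducible image, and let $\mathcal H_0$ consist of those $h\in\mathcal H$ with $\delta\nsubseteq\ker h$. The family $\mathcal H$ separates points, so $\mathcal H_0$ is non-empty. By (J2), we can choose $h_0\in\mathcal H_0$ whose image has the largest possible length $m$. Lift a longest chain of this image to a chain $x_0<\dots<x_m$ in $L$, and put
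\[
\theta=\delta\cap\Theta(x_0,x_1)\cap\dots\cap\Theta(x_{m-1},x_m).
\]
None of the congruences on the right is contained in $\ker h_0$. By Section~\ref{s:congruences}, neither is $\theta$, and so $\theta\neq\Delta$. By Lemma~\ref{l:weak-mod}, $\theta$ identifies some $s<t$ in $[x_0,x_1]$. By Lemma~\ref{l:subfit}, the element $c=t\wedge s'\leq x_1$ is non-zero and $(0,c)\in\theta$.

Let $h\in\mathcal H$ satisfy $h(c)\neq 0$. Then $\theta\nsubseteq\ker h$, so $h\in\mathcal H_0$ and $h(x_0)<\dots<h(x_m)$. By the choice of $m$, this chain is maximal in the image of $h$. Hence $h(x_1)$ is an atom, and $h(c)=h(x_1)$.

Thus every $v\leq c$ satisfies the hypothesis of Lemma~\ref{l:atom}, and is tight. Since $(0,c)\in\delta$, this contradicts Lemma~\ref{l:tight}.2.
\end{proof}

We claim no novelty for the special case of finitely generated varieties, which we regard as part of the classical theory (cf.\ \cite{Sal88,Gra07}). Theorem~\ref{t:length} also shows that the local finiteness in Corollary~\ref{c:main} cannot extend to complementation. If any three elements of a uniquely complemented lattice generate a finite subalgebra under $\vee$, $\wedge$ and $(-)'$, then the lattice is distributive.

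\subsection{Consequences for the lattice of varieties}

Corollary~\ref{c:main} and Theorem~\ref{t:length} establish the claims made about diagram \eqref{eq:conditions}. Combining Theorems~\ref{t:join} and~\ref{t:length} with the theorem of Birkhoff and von Neumann, we also get the following extension of the result of \cite{PMV07}.

\begin{corollary}
The Huntington varieties form an ideal in the lattice of all lattice varieties. This ideal contains $\mathbf M\vee\V$ for every variety $\V$ of bounded length, but it does not contain all locally finite varieties.
\end{corollary}

\begin{corollary}
There is a locally finite variety which is not Huntington, although all its proper subvarieties are. Any such variety has finite subdirectly irreducible members of unbounded length, and is not the join of two proper subvarieties.
\end{corollary}
\begin{proof}
Being a non-distributive uniquely complemented lattice is a first-order property. By compactness, the intersection of a chain of non-Huntington varieties is not Huntington. Zorn's lemma then gives a minimal non-Huntington subvariety of the variety in Corollary~\ref{c:main}. A locally finite variety is generated by its finite subdirectly irreducible members, so the remaining claims follow from Theorems~\ref{t:length} and~\ref{t:join}.
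\end{proof}

These results do not classify the Huntington varieties. In particular, we do not know whether there is a least variety containing a non-distributive uniquely complemented lattice.

\phantomsection
\end{document}
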